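\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
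\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\tH}{\widetilde{\mathbf{H}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bSL}{\mathbf{SL}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Res}{\mathrm{Res}_{R'/R}}
\newcommand{\CYB}{\mathrm{CYB}}
\newcommand{\rBD}{r_{\mathrm{BD}}}
\newcommand{\rDJ}{r_{\mathrm{DJ}}}

\begin{document}
\title{Belavin--Drinfeld cohomology and Lie bialgebras\\ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
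\maketitle

\begin{abstract}
Pianzola and Stolin proved that the Belavin--Drinfeld cohomology of the
Drinfeld--Jimbo $r$-matrix has one element, over fields of characteristic $0$
in the untwisted case and over $k((t))$ in the twisted case. We describe both
cohomologies for every Belavin--Drinfeld $r$-matrix over every commutative ring
in which an explicit integer $N$ is invertible, in particular over every
$\mathbb{Q}$-algebra. Over the same rings we classify all Lie bialgebras of
simple type without triangular fibres, in terms of Hermitian line bundles with a
self-adjoint operator. For the Drinfeld--Jimbo $r$-matrix over a Dedekind domain
we also treat ramified quadratic extensions.
\end{abstract}

\section{Introduction}

The quantization theorem of Etingof and Kazhdan \cite{EK} turns the
classification of quantum groups into a question about Lie bialgebras whose
scalars do not form an algebraically closed field. Over a field, the gauge
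classes of structures attached to a given Belavin--Drinfeld $r$-matrix are
counted by the untwisted and twisted Belavin--Drinfeld cohomologies of
\cite{KKPS1,KKPS2}. Pianzola and Stolin \cite{PS} expressed these sets through
Galois cohomology. For the Drinfeld--Jimbo $r$-matrix they proved that the
untwisted set has one element over any field of characteristic $0$, and that the
twisted set has one element over $k((t))$, where $k$ is algebraically closed of
characteristic $0$. Karolinsky, Pianzola and Stolin \cite{KPS} then treated all
Belavin--Drinfeld $r$-matrices over $\mathbb{C}((t))$. Alsaody and Pianzola
\cite{AP} set up descent for Lie bialgebras over an arbitrary
$\mathbb{Q}$-algebra, and solved the classification problem for Drinfeld--Jimbo
structures over fields. Further results over fields are in \cite{AJ,AS,SP}.

Over a ring, descent does not suffice. It classifies the objects that are
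locally isomorphic to a given one, and the Belavin--Drinfeld list is no longer
complete even locally: the discrete parameter can jump along a closed subscheme.
Our first task is therefore to find the correct list. We show that the scheme of
$r$-matrices is $\bG\times^{\bH}\cY$, where $\cY$ is given by explicit quadratic
equations (Theorem~\ref{normalform}). This holds over $\Z[1/N]$ for the integer
$N$ of \S2, from which no prime $p\geq5$ can be removed. It yields a
classification, over any $\Z[1/N]$-algebra, of all Lie bialgebras of simple type
without triangular fibres, split or not (Theorem~\ref{classification}).

We then extend both theorems of \cite{PS} to all these rings and all
Belavin--Drinfeld $r$-matrices (Theorems~\ref{mainuntwisted}
and~\ref{maintwisted}). Whether the twisted cohomology is empty is decided by
the same condition over every ring, but its size depends on the ring. For an
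\'etale double cover $\mathrm{Spec}\,R'\to\mathrm{Spec}\,R$ of smooth affine
curves over an algebraically closed field, with $R'=R[\sqrt d]$, it is either
empty or equal to
$$\big(\Pic(R')/\Pic(R)\big)^{\ell}\times\Pic(R')^{m},$$
where $\ell$ and $m$ are read off from the Dynkin diagram. For the
Drinfeld--Jimbo $r$-matrix over a Dedekind domain we also allow $d$ to have
simple zeros (Theorem~\ref{ramified}). We do not classify structures with
triangular fibres in general.

The use of $(\bG\times\bG)$-orbits of Lagrangian subalgebras in \S3 comes from
Evens and Lu \cite{EL}, who worked over $\mathbb{C}$ and relied on Karolinsky's
classification. We use a deformation argument in place of that classification.
In \S5 the cascade of orthogonal roots \cite{Jo,Ko} replaces the theorem of
Steinberg by which twisted cocycles are constructed in \cite{PS}.

\section{Notation}

Let $\Delta$ be a reduced irreducible root system of rank $n$ with base
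$\Gamma$, scaled so that the shortest roots satisfy $(\alpha,\alpha)=2$. Put
$$
\begin{array}{c|cccc}
\Delta & A_n & B_n,\ C_n,\ F_4 & D_n,\ E_n & G_2\\ \hline
N & 6(n+1) & 30 & 6 & 42
\end{array}
$$
and $\cO=\Z[1/N]$. \emph{All rings and fields are commutative $\cO$-algebras.}
They need not be reduced or noetherian.

Let $\bG$ be the split adjoint group of type $\Delta$ over $\cO$, with Killing
couple $(\bB,\bH)$ and opposite Borel subgroup $\bB^-$. Its simply connected
cover is $\tG$, with maximal torus $\tH$ and centre $\bmu$. Its Lie algebra
$\fg=\fn_+\oplus\fh\oplus\fn_-$ has simple fibres. We fix Chevalley root vectors
$e_\gamma$, with root subgroups $x_\gamma$. The non-zero structure constants are
units, so the $e_{\pm\alpha}$ with $\alpha\in\Gamma$ generate $\fn_\pm$. The
grading by height is written $\fg=\bigoplus_i\fg^i$.

The group $\Out$ of diagram automorphisms acts on $\fg$ and commutes with the
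Chevalley involution $\omega:e_\gamma\mapsto-e_{-\gamma}$. Let $w_0$ be the
longest element of the Weyl group and $\iota=-w_0\in\Out$. Then
$\omega\iota\in\bG(\cO)$.

The invariant form $(\,,)$ on $\fg$ inducing the given form on roots is perfect.
For $\lambda$ in the root lattice, define $t_\lambda\in\fh$ by
$(t_\lambda,\cdot)=\lambda$. The $t_\alpha$ with $\alpha\in\Gamma$ form a basis
of $\fh$. We identify $u\otimes v\in\fg\otimes\fg$ with the operator
$x\mapsto(v,x)u$. The Casimir element $\Omega$ then becomes $1$, and $r^{21}$
becomes the adjoint $r^*$.

For $d\in R$ we put $R'=R[j]/(j^2-d)$ and denote the involution $j\mapsto-j$ by
a bar. If $S$ is an $R$-algebra, then $S'=S\otimes_RR'$. Let $\bU$ be the
$R$-group with $\bU(S)=\{z\in S':z\ol z=1\}$. Cohomology is \'etale. The group
$\Herm(R'/R)=H^1(R,\bU)$ fits in the exact sequence
\begin{equation}\label{herm}
1\to R^\times/\mathrm{Norm}(R'^\times)\to\Herm(R'/R)\to\Pic(R')\to\Pic(R).
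\end{equation}
For $d\in R^\times$ it classifies invertible $R'$-modules with a perfect
Hermitian form.

We use the following standard fact \cite[III.3.2]{Gi}. Let $\bG_R$ act on an
$R$-scheme, and let $x$ be an $R$-point with stabilizer $\bC$. Then
\begin{equation}\label{orbits}
\begin{gathered}
\{R\text{-points \'etale locally conjugate to }x\}/\bG(R)\\
\simeq\ \ker\big(H^1(R,\bC)\to H^1(R,\bG)\big).
\end{gathered}
\end{equation}
We write $\partial$ for the connecting map $H^1(R,\bG)\to H^2(R,\bmu)$, and also
for its composite with $H^1(R,\bC)\to H^1(R,\bG)$. This composite is a
homomorphism when $\bC$ lies in a maximal torus.

\section{The Belavin--Drinfeld classification over a ring}

\subsection{Lie bialgebras and $r$-matrices}

For $r\in\fg_R\otimes\fg_R$ put $\delta_r(x)=[x\otimes1+1\otimes x,r]$. Pairing
the last two factors of
$\CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$ with $x$ and $y$ gives
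\begin{equation}\label{cyb}
[rx,ry]-r[x,ry]+r[r^*x,y].
\end{equation}
Let $\cX$ be the affine $\cO$-scheme defined by $r+r^{21}=\Omega$ and
$\CYB(r)=0$. We call its points \emph{$r$-matrices}.

\begin{lemma}\label{whitehead}
\emph{(i)} Every $1$-cocycle $\fg_R\to\Lambda^2\fg_R$ equals $\delta_s$ for a
unique $s\in\Lambda^2\fg_R$.

\emph{(ii)} The $\fg_R$-invariants in $\Lambda^3\fg_R$ form a free module with
basis $\CYB(\Omega)$.

\emph{(iii)} $\bAut(\fg)=\bG\rtimes\Out$ as group schemes over $\cO$.
\end{lemma}

\begin{proof}
Let $k$ be an algebraically closed field and $M_i=\Lambda^i\fg_k$. We claim that
$H^0(\fg_k,M_i)=H^1(\fg_k,M_i)=0$ for $i=1,2$, and that $H^0(\fg_k,M_3)$ is a
line. This is classical in characteristic $0$, so let $k$ have characteristic
$p\geq5$.

These five spaces are $\tG$-modules on which $\fg_k$ acts trivially, so their
weights are divisible by $p$. Let $\beta$ be the highest root. Every root
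$\gamma\neq\beta$ has $\langle\gamma,\beta^\vee\rangle\leq1$, and a cocycle is
determined by its values on the $e_{\pm\alpha}$ with $\alpha\in\Gamma$. Hence
every weight $\lambda$ of the five spaces has
$\langle\lambda,\beta^\vee\rangle\leq4<p$. Their only possible dominant weight
is thus $0$, and $\tG$ acts trivially on them.

The Weyl module $\fg_k$ is simple. Its tensor powers, and their direct summands
$M_1,M_2,M_3$, therefore have good filtrations \cite[II.4.16, II.4.21]{Ja}. So
$H^1(\tG,M_i)=0$, and $M_i^{\tG}$ has the same dimension as in characteristic
$0$. This proves the claim for $H^0$. Let $i\leq2$, and let $\tG_1$ be the
Frobenius kernel. Since $M_i^{\fg_k}=0$, we have
$H^1(\fg_k,M_i)=H^1(\tG_1,M_i)$, and the $\tG$-invariants of this space are
$H^1(\tG,M_i)=0$ \cite[I.9.19, I.6.6]{Ja}. The claim follows.

Statements (i) and (ii) say that certain complexes of finite free $\cO$-modules
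are exact at certain places after every base change. This can be checked on
geometric fibres, where it is our claim. The map $\bG\rtimes\Out\to\bAut(\fg)$
is bijective on $k$-points \cite{St} and, by the claim, on Lie algebras. It is
thus an isomorphism on fibres. Its source is flat, so it is an isomorphism
\cite[17.9.5]{EGA}.
\end{proof}

The cocycle $\delta_s$ satisfies the co-Jacobi identity if and only if $\CYB(s)$
is invariant.\footnote{The usual computation \cite{ES} is valid over any ring.}
So the Lie bialgebra structures on $\fg_R$ correspond to the skew operators $s$
such that
\begin{equation}\label{mcybe}
[sx,sy]-s\big([sx,y]+[x,sy]\big)=-\tfrac d4\,[x,y]
\end{equation}
for some $d\in R$. This $d$ is unique, and we call it the \emph{discriminant}.
If $d=j^2$ for a unit $j$, then by (\ref{cyb}) the formula
$r=\frac12\Omega+j^{-1}s$ matches the solutions of (\ref{mcybe}) with the
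$r$-matrices, and $\delta_s=\delta_{jr}$.

A Lie bialgebra over $R$ is \emph{of type $\fg$} if its Lie algebra is \'etale
locally isomorphic to $\fg_R$. By descent it has a discriminant $d\in R$, which
is a unit exactly when no fibre is triangular.

\subsection{The list of $r$-matrices}

An \emph{admissible triple} is an isometry $\tau:\Gamma_1\to\Gamma_2$ between
subsets of $\Gamma$ which has no cycles. Its \emph{strings} are the classes of
the equivalence relation on $\Gamma$ generated by $\alpha\sim\tau\alpha$.

Let $\cA$ be the affine space of all $r_0\in\fh\otimes\fh$ with $r_0+r_0^*=1$.
Give $\fd=\fg\oplus\fg$ the form $((x,y),(x',y'))=(x,x')-(y,y')$. A point of
$\cA$ defines the Lagrangian submodule $V(r_0)=\{(r_0x,r_0x-x):x\in\fh\}$ of
$\fh\oplus\fh$. For $\alpha,\beta\in\Gamma$ we have
\begin{equation}\label{linear}
(\beta\otimes1+1\otimes\alpha)(r_0)=t_\beta-r_0(t_\beta-t_\alpha),
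\end{equation}
and this vanishes if and only if $(t_\beta,t_\alpha)\in V(r_0)$.

\begin{definition}
Let $\cY$ be the affine $\cO$-scheme of pairs $y=(r_0,c)$, where $r_0\in\cA$ and
$c=(c_{\alpha\beta})$ is a $\Gamma\times\Gamma$ matrix such that
$$c_{\alpha\beta}\cdot(\beta\otimes1+1\otimes\alpha)(r_0)=0
\qquad\text{for all }\alpha,\beta\in\Gamma.$$
An element $h\in\bH$ acts by fixing $r_0$ and multiplying $c_{\alpha\beta}$ by
$\alpha(h)\beta(h)^{-1}$. The group $\Out$ acts in the obvious way.
\end{definition}

No triple appears in this definition. The next two lemmas recover the triples.

\begin{lemma}\label{isometry}
Let $k$ be a field and $V\subset\fh_k\oplus\fh_k$ an isotropic subspace. If
$I\subset\Gamma\times\Gamma$ and $(t_\beta,t_\alpha)\in V$ for all
$(\alpha,\beta)\in I$, then $I$ is the graph of an isometry between subsets of
$\Gamma$.
\end{lemma}

\begin{proof}
For $(\alpha,\beta),(\alpha',\beta')\in I$, the inner products
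$(\alpha,\alpha')$ and $(\beta,\beta')$ are equal in $k$. Squared lengths lie in
$\{2,4,6\}$, so $\alpha$ and $\beta$ have the same length. The inner product of
two simple roots of squared length $L$ lies in $\{L,0,-L/2\}$. For two simple
roots of different lengths it lies in $\{0,-L/2\}$, where $L$ is the larger
squared length. These values remain distinct in $k$, so the equalities hold in
$\Z$. In particular $\alpha=\alpha'$ if and only if $\beta=\beta'$.
\end{proof}

\begin{lemma}\label{Y}
\emph{(i)} At a point of $\cY$ with values in a field, the support of $c$ is the
graph of an admissible triple.

\emph{(ii)} The ring $\cO[\cY]$ embeds in a product of fields of characteristic
$0$.
\end{lemma}

\begin{proof}
For $I\subset\Gamma\times\Gamma$, let $\cA_I\subset\cA$ be the subscheme on
which (\ref{linear}) vanishes for all $(\alpha,\beta)\in I$. If $\cA_I$ is not
empty, then $I$ is the graph of an isometry $\tau$ by Lemma~\ref{isometry}.
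Summing (\ref{linear}) over a cycle of $\tau$ would give $\sum t_\beta=0$. So
$\tau$ is admissible, which proves (i).

Let $I$ be the graph of an admissible $\tau$. The vectors
$u_\alpha=t_{\tau\alpha}-t_\alpha$, $\alpha\in\Gamma_1$, are part of a basis of
$\fh$. The equations of $\cA_I$ say that the skew operator $2r_0-1$ maps
$u_\alpha$ to $v_\alpha=t_{\tau\alpha}+t_\alpha$. They prescribe some rows of an
alternating matrix. They are consistent, because $\tau$ is an isometry and so
$(v_\alpha,u_\beta)+(v_\beta,u_\alpha)=0$. Thus $\cA_I$ is an affine space over
$\cO$.

The ring $\cO[\cY]$ is graded by the monomials in the $c_{\alpha\beta}$, and the
component of a monomial with support $I$ is $\cO[\cA_I]$. Hence $\cO[\cY]$
embeds in the product of the polynomial rings
$\cO[\cA_I][c_{\alpha\beta}:(\alpha,\beta)\in I]$, taken over the graphs $I$ of
admissible triples.
\end{proof}

\begin{proposition}
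Let $y=(r_0,c)\in\cY(R)$. There is a unique Lie algebra endomorphism $\theta$ of
$\fn_{+,R}$ with $\theta(e_\beta)=\sum_\alpha c_{\alpha\beta}e_\alpha$ for
$\beta\in\Gamma$. It is nilpotent, and the operator
\begin{equation}\label{ry}
r(y)=(1-\theta)^{-1}\ \oplus\ r_0\ \oplus\ \big(1-(1-\theta^*)^{-1}\big)
\quad\text{on }\ \fn_+\oplus\fh\oplus\fn_-
\end{equation}
is an $r$-matrix.
\end{proposition}

\begin{proof}
We may take $R=\cO[\cY]$. Write each positive root vector as a unit times an
iterated bracket of simple root vectors. This defines the only possible linear
map $\theta$. That $\theta$ is a homomorphism, that $\theta^n=0$ and that
$\CYB(r(y))=0$ are identities in $R$. By Lemma~\ref{Y} they can be checked over
algebraically closed fields of characteristic $0$. There, after acting by $\bH$,
the matrix $c$ is the characteristic function of the graph of an admissible
$\tau$. Then $\theta$ is the usual extension of $\tau^{-1}$, and (\ref{ry}) is
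the $r$-matrix of Belavin and Drinfeld with parameters $\tau$ and $r_0$
\cite{BD,ES}.
\end{proof}

Over any ring, we write $r(y)=\rBD$ when $c$ is the characteristic function of
the graph of an admissible triple $\tau$. The Drinfeld--Jimbo $r$-matrix is
$\rDJ=r(\frac12,0)$.

The map $y\mapsto r(y)$ is equivariant for $\bH\rtimes\Out$. By Lemma~\ref{Y},
$c_{\alpha\beta}=0$ whenever $\alpha$ and $\beta$ have different lengths. So
$\omega\theta^*\omega$ has the transposed matrix $c^{\mathsf T}$, and
\begin{equation}\label{flip}
\omega\big(r(r_0,c)\big)^{21}=r(r_0^*,c^{\mathsf T}).
\end{equation}

\begin{theorem}\label{normalform}
The morphism $\Phi:\bG\times^{\bH}\cY\to\cX$, $[g,y]\mapsto\Ad_g\,r(y)$, is an
isomorphism of $\cO$-schemes. Thus every $r$-matrix over $R$ is Zariski locally
conjugate to some $r(y)$, and $\Ad_g\,r(y)=r(y')$ holds if and only if
$g\in\bH(R)$ and $y'=gy$.
\end{theorem}

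\subsection{Proof of Theorem \ref{normalform}}

Let $\cL$ be the projective $\cO$-scheme of Lagrangian subalgebras of $\fd$,
that is, of direct summands $\fl$ with $\fl=\fl^\perp$ and $([\fl,\fl],\fl)=0$.
The group $\bG\times\bG$ acts on $\cL$, and we let $\bG$ act diagonally. By
(\ref{cyb}), the map $r\mapsto\{(rx,rx-x):x\in\fg\}$ identifies $\cX$ with the
open subscheme of those $\fl$ that are complementary to the diagonal.

Grade $\fd$ by $\fd^i=\fg^i\oplus\fg^i$. Let $\cZ\subset\cL$ be the locally
closed subscheme of graded $\fl$ for which the first projection $\fl^i\to\fg^i$
is bijective for all $i>0$. Such an $\fl$ has the form
\begin{equation}\label{graded}
\fl=\{(x,\theta x):x\in\fn_+\}\ \oplus\ V\ \oplus\ \{(\theta^*y,y):y\in\fn_-\},
\end{equation}
where $V\subset\fh\oplus\fh$ is Lagrangian and $\theta,\theta^*$ are graded Lie
algebra endomorphisms. Since $[V,\fl^1]\subset\fl^1$, the matrix $c$ of $\theta$
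on $\fg^1$ satisfies
\begin{equation}\label{cV}
c_{\alpha\beta}\big(\beta(x)-\alpha(y)\big)=0\qquad\text{for }(x,y)\in V.
\end{equation}
If $\fl$ also lies in $\cX$, then $V=V(r_0)$ for a unique $r_0$, and (\ref{cV})
says that $(r_0,c)\in\cY$. Therefore $y\mapsto r(y)$ identifies $\cY$ with the
scheme $\cZ\cap\cX$.

We write $\fl_V$ for the subalgebra (\ref{graded}) with $\theta=0$. Here $V$ can
be any Lagrangian submodule.

\begin{lemma}\label{H2}
Over a field $k$, the space $H^2(\fl_V,k)$ is concentrated in degree $0$.
\end{lemma}

\begin{proof}
The torus $\bH\times\bH$ acts on $\fl_V$. So it suffices to consider a cocycle
$\psi$ supported on pairs of weight vectors of total weight $(\lambda,-\mu)$,
where $\lambda$ and $\mu$ are sums of positive roots, at most two in all.
Suppose that $\psi$ is not a coboundary. By Cartan's formula $V$ acts trivially
on cohomology, so $\lambda(x)=\mu(y)$ for all $(x,y)\in V$. Hence
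$(t_\lambda,t_\mu)\in V^\perp=V$, and
$$(\lambda,\lambda)=(\mu,\mu)\quad\text{in }k.$$
If $\lambda$ is a positive root or a sum of two distinct positive roots, then
$(\lambda,\lambda)/2$ lies in $\{1,2,3\}$ for types $A,D,E$, in $\{1,\dots,6\}$
for types $B,C,F$, and in $\{1,3,4,7,9\}$ for type $G_2$. These numbers are
units of $\cO$. The same applies to $\mu$. So either $\lambda=\mu=0$, or both
are roots.

In the second case, the cocycle identity gives $\psi([u,v],w)=0$ for
$u,v\in\fn_+\oplus0$ and $w\in0\oplus\fn_-$. Thus $\lambda$ is simple, and
likewise $\mu$. In both cases $\psi$ has degree $0$.
\end{proof}

\begin{lemma}\label{smooth}
The action map $\bG\times\cZ\to\cL$ is smooth at every point $(1,\fl_V)$.
\end{lemma}

\begin{proof}
Let $k$ be the residue field of the point. A tangent vector to $\cL_k$ at
$\fl_V$ is a linear map $\varphi:\fl_V\to\fd_k/\fl_V$. Linearizing the two
conditions that define $\cL$ shows that $\psi(u,v)=(\varphi u,v)$ must be
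alternating and a $2$-cocycle, and conversely. The coboundaries correspond to
the maps $\mathrm{ad}\,z$ with $z\in\fd_k$. For $i\neq0$, the space $\fd^i_k$ is
the sum of $\fl_V^i$ and the diagonal. So by Lemma~\ref{H2}, every tangent
vector of degree $i\neq0$ is $\mathrm{ad}(x,x)$ for some $x\in\fg_k^i$.

We apply the infinitesimal criterion \cite[17.14.2]{EGA}. Let $A$ be an artinian
local ring with residue field $k$, and let $\varepsilon\ne0$ be an element of
the maximal ideal that is killed by this ideal. Put $A_0=A/\varepsilon A$. Let
$(g,\fl_0)\in(\bG\times\cZ)(A_0)$ lie over $(1,\fl_V)$, and let $\fl\in\cL(A)$
lift $g\fl_0$. Since $g$ lifts to $\bG(A)$, we may assume $g=1$.

Lift $\fl_0$ to a graded direct summand of $\fd_A$, and choose a graded
complement. This gives a chart of the Grassmannian in which $\cL$ is defined by
equations $f$ that are homogeneous for the grading. The point $\fl$ has
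coordinate $\varepsilon\varphi$, where $\varphi=\sum_i\varphi_i$ is a map
$\fl_V\to\fd_k/\fl_V$, and the equations read
$f(0)+\varepsilon\,df(\varphi)=0$. Here $f(0)=0$ unless $f$ has degree $0$, and
$df$ involves only one $\varphi_i$. It follows that $\varepsilon\varphi_0$ is a
point of $\cL(A)$, and that the $\varphi_i$ with $i\neq0$ are tangent vectors.
Write $\varphi_i=\mathrm{ad}(x_i,x_i)$ for $i\ne0$. The element
$1+\varepsilon\sum x_i$ of $\bG(A)$ carries $\varepsilon\varphi_0$ to $\fl$. The
point $\varepsilon\varphi_0$ is graded and lifts $\fl_0$, so it lies in
$\cZ(A)$. This is the required lift.
\end{proof}

\begin{lemma}\label{bijective}
The map $\Phi$ is bijective on $k$-points for every algebraically closed
field $k$.
\end{lemma}

\begin{proof}
\emph{Injectivity.} Since $\theta$ is nilpotent, the generalized $1$-eigenspace
of $r(y)$ lies between $\fn_+$ and $\fn_+\oplus\fh$. The stabilizer in $\bG(k)$
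of any such subspace contains $\bB(k)$ and no representative of a simple
reflection, so it equals $\bB(k)$. Hence $\Ad_g\,r(y)=r(y')$ forces
$g\in\bB(k)$. The eigenvalue $0$ gives $g\in\bB^-(k)$ in the same way. Thus
$g\in\bH(k)$.

\emph{Surjectivity.} Let $\fl\in\cX(k)$, and let $O$ be its
$(\bG\times\bG)$-orbit. By Borel's theorem the closure $\ol O$ contains a point
fixed by $\bB\times\bB^-$. A Lagrangian subspace stable under $\bH\times\bH$ is
the sum of a Lagrangian $V\subset\fh_k\oplus\fh_k$ and of exactly one root space
of $\fd_k$ from each opposite pair. Since
$(\mathrm{ad}\,e_\gamma)^2e_{-\gamma}=-2e_\gamma$, our fixed point must be
$\fl_V$. By Lemma~\ref{smooth}, the set $\bG(k)\cZ(k)$ therefore contains a
non-empty open subset of $\ol O$. In particular $O$ meets $\cZ(k)$.

We claim that every point of $O$ is contained in the Lie algebra of its reduced
stabilizer in $\bG\times\bG$. It suffices to check this for a point
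(\ref{graded}) of $\cZ(k)$. By (\ref{cV}) and Lemma~\ref{isometry}, the support
$I$ of $c$ is the graph of an isometry. So $\theta$ and $\theta^*$ send root
vectors to multiples of root vectors. If $z$ is $(e_\gamma,\theta e_\gamma)$ or
$(\theta^*e_{-\gamma},e_{-\gamma})$, it follows that
$u\mapsto\sum_{i\leq3}u^i(\mathrm{ad}\,z)^i/i!$ is a one-parameter subgroup of
$\bG\times\bG$. It has tangent vector $z$ and preserves the subalgebra
(\ref{graded}). This subalgebra is also preserved by the torus
$$\{(h,h')\in\bH\times\bH:\ \beta(h)=\alpha(h')\text{ for }(\alpha,\beta)\in I\},$$
whose Lie algebra contains $V$ by (\ref{cV}). This proves the claim.

Let $\bS$ be the reduced stabilizer of $\fl$. Its Lie algebra contains $\fl$,
which is complementary to the diagonal. So the product of the diagonal subgroup
with $\bS$ is dense in $\bG\times\bG$, and $\bG(k)\fl$ is dense in $\ol O$.
Hence $\bG(k)\fl$ meets $\cZ(k)$, necessarily in $\cZ(k)\cap\cX(k)=\cY(k)$.
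\end{proof}

\begin{proof}[Proof of Theorem \ref{normalform}]
The map $\bG\times\cY\to\cX$ is the restriction of $\bG\times\cZ\to\cL$ over the
open subscheme $\cX$. Its smooth locus is open and stable under $\bG\times\bH$.
By Lemma~\ref{smooth} it contains all points $(1,(r_0,0))$. Let $(r_0,c)$ be a
geometric point of $\cY$, with triple $\tau$. Since $\tau$ has no cycles, some
cocharacter of $\bH$ takes the value $1$ on every $\alpha-\tau\alpha$, and it
contracts $(r_0,c)$ to $(r_0,0)$. So $\bG\times\cY\to\cX$ is smooth everywhere,
and therefore so is $\Phi$. By Lemma~\ref{bijective}, $\Phi$ is \'etale,
radicial and surjective. It is thus an isomorphism \cite[17.9.1]{EGA}. The last
sentence of the theorem follows because $\bH$-torsors are Zariski locally
trivial.
\end{proof}

\begin{remark}
No prime $p\geq5$ can be removed from $N$. In type $A_n$ with $p\mid n+1$, the
form is not perfect and $\Omega$ is not defined. For types $B,C,F,G$ the
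construction of $\Phi$ needs only $6$ to be invertible, but $\Phi$ is not an
isomorphism in characteristic $5$ (types $B,C,F$) or $7$ (type $G_2$).

To see this, let $\alpha$ and $\beta$ be adjacent simple roots with $\alpha$
short and $\beta$ long, and put $\lambda=\alpha+2\beta$. Then
$(\lambda,\lambda)$ is $10$ or $14$, so $t_\lambda$ is isotropic, and we can
choose $r_0$ with $r_0t_\lambda=t_\lambda$. Let $\psi$ be the $2$-cochain on
$\fl_{V(r_0)}$ dual to $(e_\beta,0)\wedge(e_{\alpha+\beta},0)$. It is a cocycle,
because $(t_\lambda,0)\in V(r_0)$ and $\lambda$ is not a sum of three distinct
positive roots. The image of $d\Phi$ at $[1,(r_0,0)]$ is spanned by coboundaries
and cochains of degree $0$. All of these vanish on
$(e_\beta,0)\wedge(e_{\alpha+\beta},0)$, since $\lambda$ is not a root. So
$d\Phi$ is not surjective.
\end{remark}

\subsection{Lie bialgebras with invertible discriminant}

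Fix $d\in R^\times$. We identify $\fh$ with the algebra $\cO^\Gamma$ by
$x\mapsto(\alpha(x))_{\alpha\in\Gamma}$. By Lemma~\ref{isometry}, the group
scheme of algebra automorphisms of $\fh$ that preserve $(\,,)$ is $\Out$.

\begin{definition}
A \emph{Belavin--Drinfeld datum} for $R'/R$ is a quadruple $(E,P,a,c)$, where
\begin{enumerate}
\item $E$ is an $R$-algebra with a bilinear form, \'etale locally isomorphic to
$\fh_R$;
\item $P$ is an invertible $E'$-module with a perfect Hermitian form
$\langle\,,\rangle:P\times P\to E'$;
\item $a$ is a skew-adjoint $R$-linear endomorphism of $E$;
\item $c$ is an $R'$-linear endomorphism of $P$, self-adjoint for
$\mathrm{Tr}_{E'/R'}\langle\,,\rangle$, with
$$c\circ\big(a(x)+jx\big)=\big(a(x)-jx\big)\circ c\qquad\text{for all }x\in E.$$
\end{enumerate}
An isomorphism of data is a pair of compatible isomorphisms of $E$ and of $P$
that preserves all this structure.
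\end{definition}

\begin{theorem}\label{classification}
For every ring $R$ and every $d\in R^\times$, the groupoid of Lie bialgebras of
type $\fg$ over $R$ with discriminant $d$ is equivalent to the groupoid of
Belavin--Drinfeld data for $R'/R$.
\end{theorem}

\begin{proof}
Let $\fu=\{x\in\fg_{R'}:\omega(\ol x)=x\}$, a twisted form of $\fg_R$. Let $\cM$
be the $R$-scheme of Lie bialgebra structures on $\fu$ with discriminant $d$.
The first groupoid consists of the $R$-points of the quotient stack
$[\cM/\bAut(\fu)]$. Writing the structures as $\delta_{jr}$, we get
$$\cM(S)=\{r\in\cX(S'):\omega(\ol r)=r^{21}\}.$$
Define a subscheme $\cY_d$ of $\Res\cY$ by
$$\cY_d(S)=\{(r_0,c)\in\cY(S'):\ \ol{r_0}=r_0^*,\ \ol c=c^{\mathsf T}\}.$$
By (\ref{flip}), $y\mapsto r(y)$ maps $\cY_d$ to $\cM$. Since $\omega$ inverts
$\bH$, the group $\mathbf{K}=\bU^\Gamma\rtimes\Out$ acts on $\fu$ and on
$\cY_d$. We obtain a morphism
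$$\bAut(\fu)\times^{\mathbf K}\cY_d\to\cM.$$
If $S$ is an $R'$-algebra, then $S'=S\times S$, and the bar exchanges the
factors. Projection to one factor identifies $\fu$, $\cM$, $\cY_d$ and
$\mathbf K$ over $R'$ with $\fg$, $\cX$, $\cY$ and $\bH\rtimes\Out$. By
Lemma~\ref{whitehead}(iii), our morphism becomes $\Phi$. It is therefore an
isomorphism, and $[\cM/\bAut(\fu)]\simeq[\cY_d/\mathbf K]$.

Now $\mathbf K$ is the automorphism group of the standard pair
$(E,P)=(\fh_R,R'^{\,\Gamma})$, with the form $\langle u,v\rangle=u\ol v$. Every
pair $(E,P)$ is \'etale locally standard: split $E$, choose a generator $u$ of
$P$, and extract a square root of $\langle u,u\rangle$. Finally, put
$a=j(2r_0-1)$. The conditions $r_0+r_0^*=1$ and $\ol{r_0}=r_0^*$ say that $a$ is
skew and fixed by the bar. The condition $\ol c=c^{\mathsf T}$ says that $c$ is
self-adjoint. Since $a+j=2jr_0$ and $a-j=2j(r_0-1)$, the identity in (4) is
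(\ref{cV}) for $V(r_0)$. So $\cY_d$ is the scheme of all $(a,c)$ on the standard
pair. By descent, the $R$-points of $[\cY_d/\mathbf K]$ are the
Belavin--Drinfeld data.
\end{proof}

For example, $a=0$ forces $c=0$, as one sees by taking $x=1$. The forms of
$\delta_{j\rDJ}$ are thus classified by the pairs $(E,P)$.

\section{Untwisted Belavin--Drinfeld cohomology}

\begin{definition}
For $\rBD\in\cX(R)$, let $H^1_{BD}(R,\rBD)$ be the set of $\bG(R)$-orbits of
$r$-matrices over $R$ that are \'etale locally conjugate to $\rBD$.
\end{definition}

Over a field of characteristic $0$, the map $X\mapsto\Ad_X(\rBD)$ identifies the
set of \cite{KKPS1,PS} with this one. By Theorem~\ref{normalform}, the
centralizer of $\rBD$ is
\begin{equation}\label{centralizer}
\bH_\tau=\{h\in\bH:\alpha(h)=(\tau\alpha)(h)\text{ for }\alpha\in\Gamma_1\}.
\end{equation}
This is a split torus, with one coordinate $h_\sigma$ for each string $\sigma$.

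The next lemma goes back to Harder \cite{Ha}. We include the short proof.

\begin{lemma}\label{dedekind}
Let $R$ be a Dedekind domain with fraction field $\KK$. A class
$\xi\in H^1(R,\bG)$ is trivial if and only if $\xi_\KK$ is trivial and
$\partial\xi=0$.
\end{lemma}

\begin{proof}
Suppose that both conditions hold. The twisted flag scheme is projective and has
a $\KK$-point, hence an $R$-point. So $\xi$ comes from $\bB$, and then from
$\bH$ because the base is affine \cite[XXVI.2.3]{SGA3}. Since $\partial\xi=0$,
it comes from $H^1(R,\tH)$, which the simple coroots identify with
$\Pic(R)^\Gamma$.

For $\alpha\in\Gamma$, consider the Levi subgroup $\bM=\bSL_2\cdot\tH$ of $\tG$
attached to $\alpha$. Two classes in $H^1(R,\tH)$ that differ only in the
coordinate $\alpha$ have the same image in $H^1(R,\bM/\bSL_2)$. The
corresponding fibre of $H^1(R,\bM)$ is a quotient of $H^1(R,\bSL(I\oplus R))$
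for an invertible module $I$, and this set is trivial by Steinitz's theorem. So
we can make the coordinates trivial one at a time without changing $\xi$. The
converse is clear.
\end{proof}

\begin{theorem}\label{mainuntwisted}
For every ring $R$,
$$H^1_{BD}(R,\rBD)\simeq\ker\big(\Pic(R)^{\,n-|\Gamma_1|}\to H^1(R,\bG)\big).$$

\emph{(i)} If $\Pic(R)=0$, this set has one element, and
$\cX(R)/\bG(R)=\cY(R)/\bH(R)$.

\emph{(ii)} If $R$ is a Dedekind domain, this set is the group $\ker\partial$.
In particular, $H^1_{BD}(R,\rDJ)$ is the image of the Cartan matrix acting on
$\Pic(R)^n$. For $n\geq2$ it has one element if and only if $R$ is a principal
ideal domain.
\end{theorem}

\begin{proof}
The formula follows from (\ref{orbits}) and (\ref{centralizer}). For (i), recall
that $\bG\times\cY\to\cX$ is an $\bH$-torsor. For (ii), apply
Lemma~\ref{dedekind} and Hilbert's Theorem 90. The kernel of $\partial$ on
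$H^1(R,\bH)$ is the image of $H^1(R,\tH)$, and $\tH\to\bH$ is given by the
Cartan matrix. This matrix has an entry $-1$ when $n\geq2$.
\end{proof}

\begin{remark}
Let $R$ be a domain with $\Pic(R)=0$. By (i), a gauge class of $r$-matrices is
the same as an admissible triple, a continuous parameter $r_0$ for it over $R$,
and a non-zero principal ideal $(c_{\alpha,\tau\alpha})$ for each
$\alpha\in\Gamma_1$. If one of these ideals is proper, the $r$-matrix is not
locally conjugate to any $\rBD$.
\end{remark}

\section{Twisted Belavin--Drinfeld cohomology}

\subsection{Definition and statement}

Let $R\neq0$. Until \S\ref{secram} we assume that $d\in R^\times$. For
$r\in\cX(R')$, the structure $\delta_{jr}$ is defined over $R$ if and only if
$j(r-\frac12\Omega)$ is fixed by the bar, that is, $\ol r=r^{21}$.

\begin{definition}
For $\rBD\in\cX(R')$, let $\ol H^1_{BD}(R'/R,\rBD)$ be the set of
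$\bG(R)$-orbits of those $r\in\cX(R')$ that satisfy $\ol r=r^{21}$ and are
\'etale locally conjugate to $\rBD$.
\end{definition}

For $R=k((t))$ and $d=t$, the map $X\mapsto\Ad_X(\rBD)$ identifies the twisted
cohomology of \cite{PS,KPS} with this set.

\begin{theorem}\label{maintwisted}
Let $\rBD\in\cX(R')$ have parameters $\tau$ and $r_0$. The set
$\ol H^1_{BD}(R'/R,\rBD)$ is non-empty if and only if
\begin{equation}\label{condition}
\iota\tau\iota=\tau^{-1}\qquad\text{and}\qquad\ol{r_0}=\iota(r_0)^{21}.
\end{equation}
Assume this. Let $\ell$ be the number of strings stable under $\iota$, and $2m$
the number of the other strings.

\emph{(i)} The torus $\bC=\bU^\ell\times(\Res\Gm)^m$ embeds in $\bG_R$ in such a
way that
$$\ol H^1_{BD}(R'/R,\rBD)\simeq
\ker\big(\Herm(R'/R)^\ell\times\Pic(R')^m\to H^1(R,\bG)\big).$$

\emph{(ii)} Let $R$ be a Dedekind domain with fraction field $\KK$. A class
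$\xi$ lies in this kernel if and only if $\partial\xi=0$ and $\xi$ has trivial
image in $H^1(\KK,\bG)$. If $H^1(\KK,\tG)=1$, the kernel is the abelian group
$\ker\partial$.

\emph{(iii)} If $R$ is the ring of a smooth connected affine curve over an
algebraically closed field, then\footnote{The quotient is by the image of
$\Pic(R)$.}
$$\ol H^1_{BD}(R'/R,\rBD)\simeq\big(\Pic(R')/\Pic(R)\big)^\ell\times\Pic(R')^m.$$
\end{theorem}

Over $\mathbb{C}((t))$, the criterion (\ref{condition}) and the description by a
twisted centralizer are due to \cite{KPS}; see also \cite{AP}. As in \cite{PS},
the starting point is an element $J$ for which $J^{-1}\ol J$ represents $w_0$.
Since $H^1(R,\bG)$ need not vanish, we write $J$ down explicitly.

\subsection{Construction of a twisted $r$-matrix}

Let $\beta_1,\dots,\beta_q$ be the cascade: $\beta_1$ is the highest root, and
one continues with the highest roots of the irreducible components of
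$\Delta\cap\beta_1^\perp$, and so on. These roots are strongly orthogonal, and
the product of their reflections is $w_0$ \cite{Jo,Ko}. The corresponding
homomorphisms $\phi_i:\bSL_2\to\bG$ have commuting images. Put
$$J=\prod_i\phi_i\begin{pmatrix}1&-1/(2j)\\ j&1/2\end{pmatrix},\qquad
\nu=J^{-1}\ol J=\prod_i\phi_i\begin{pmatrix}0&1/(2j)\\-2j&0\end{pmatrix}.$$
Then $\nu\in\bG(R')$ represents $w_0$, and $\nu\ol\nu=1$.

\begin{proposition}\label{existence}
If \emph{(\ref{condition})} holds, there is $y\in\cY(R')$ such that $r(y)$ is
$\bH(R')$-conjugate to $\rBD$ and $r=\Ad_J\,r(y)$ satisfies $\ol r=r^{21}$.
\end{proposition}

\begin{proof}
Since $\nu\ol\nu=1$, the formula $\langle u,v\rangle=(u,\Ad_\nu\ol v)$ defines a
Hermitian form on $\fg^1_{R'}$. For $\alpha,\beta\in\Gamma$, the value
$\langle e_\alpha,e_\beta\rangle$ is a unit if $\beta=\iota\alpha$, and is $0$
otherwise. Put
$$c_{\alpha,\tau\alpha}=\langle e_\alpha,e_{\iota\alpha}\rangle^{-1}
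\qquad(\alpha\in\Gamma_1),$$
let the other entries of $c$ be $0$, and let $y=(r_0,c)$. The characters
$\alpha-\tau\alpha$ are part of a basis of the root lattice, so $r(y)$ is
$\bH(R')$-conjugate to $\rBD$.

For $\beta,\gamma\in\Gamma$, the value $\langle\theta e_\beta,e_\gamma\rangle$
is $1$ if $\beta=\tau\iota\gamma$, and is $0$ otherwise. By (\ref{condition})
this is symmetric in $\beta$ and $\gamma$, so $\theta$ is self-adjoint on
$\fg^1_{R'}$. This says that $\Ad_\nu\,\ol\theta\,\Ad_\nu^{-1}=\theta^*$ on
$\fg^{-1}$, and hence on all of $\fn_-$. By (\ref{ry}) and the second condition
in (\ref{condition}), the $r$-matrices $\Ad_\nu\,r(\ol y)$ and $r(y)^{21}$ agree
as operators on $\fn_-\oplus\fh$. Both preserve the triangular decomposition and
satisfy $r+r^*=1$, so they are equal. Applying $\Ad_J$ gives $\ol r=r^{21}$.
\end{proof}

\subsection{Computation of $\ol H^1_{BD}(R'/R,\rBD)$}\label{computation}

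\begin{proof}[Proof of Theorem \ref{maintwisted}]
Suppose that the set is non-empty, and write $\rBD=r(r_0,c)$. Then
$\ol{\rBD}=r(\ol{r_0},c)$ is locally conjugate to $\rBD^{21}$. Since
$\omega\iota$ is inner, (\ref{flip}) shows that $\rBD^{21}$ is conjugate to
$\iota(r(r_0^*,c^{\mathsf T}))$. By Theorem~\ref{normalform}, the points
$(\ol{r_0},c)$ and $\iota(r_0^*,c^{\mathsf T})$ are locally $\bH$-conjugate. The
action of $\bH$ changes neither the continuous parameter nor the support of $c$,
so (\ref{condition}) holds. The converse is Proposition~\ref{existence}.

(i) Let $r$ be as in that proposition, and let $\bC\subset\bG_R$ be the
stabilizer of $\delta_{jr}$. By (\ref{centralizer}), $\bC(S)$ consists of the
elements $JhJ^{-1}$, with $h\in\bH_\tau(S')$, that are fixed by the bar. This
condition reads $\nu\ol h\nu^{-1}=h$. Since $w_0=-\iota$, it says that
$h_\sigma\ol{h_{\iota\sigma}}=1$ for every string $\sigma$. A stable string thus
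contributes a factor $\bU$, and a pair of exchanged strings contributes a factor
$\Res\Gm$. As $R'/R$ is an \'etale cover, local conjugacy over $R'$ and over $R$
are the same. Now apply (\ref{orbits}).

(ii) The first assertion is Lemma~\ref{dedekind}. If $\partial\xi=0$, the image
of $\xi$ in $H^1(\KK,\bG)$ comes from $H^1(\KK,\tG)$. This gives the second.

(iii) Here $H^1(\KK,\tG)=1$ by the theorem of Steinberg and Borel--Springer
\cite[III.2.3]{Se}. For an affine curve over an algebraically closed field,
$H^2(R,\bmu)$ and $H^2(R,\Gm)$ vanish \cite{Mi}. The first vanishing gives
$\partial=0$. The second, together with $\bU\simeq\Res\Gm/\Gm$, gives
$\Herm(R'/R)=\Pic(R')/\Pic(R)$.
\end{proof}

\begin{remark}
The matrix $\rDJ$ always satisfies (\ref{condition}). Let $k$ be algebraically
closed.

(a) For $R=k((t))$ and $d=t$, the groups $\Pic(R')$ and $\Herm(R'/R)$ vanish by
(\ref{herm}). We recover the theorem of \cite{PS}.

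(b) Let $d\in k[t]$ be separable of odd degree, and $R=k[t,d^{-1}]$. Let
$\mathrm{Jac}$ be the Jacobian of the curve $j^2=d(t)$. The differences of its
ramification points generate $\mathrm{Jac}[2]$, so
$\Pic(R')=\mathrm{Jac}(k)/\mathrm{Jac}[2]\simeq\mathrm{Jac}(k)$. Therefore
$$\ol H^1_{BD}(R'/R,\rDJ)\simeq\mathrm{Jac}(k)^{\ell+m}.$$
This has one element when $\deg d=1$, and is infinite otherwise.

(c) If $R$ is a ring of $S$-integers in a totally imaginary number field, then
$H^1(\KK,\tG)=1$ \cite[Theorem 6.6]{PR}. The twisted cohomology of $\rDJ$ is
then a finite abelian group. In types $G_2$, $F_4$ and $E_8$ it equals
$\Herm(R'/R)^n$.
\end{remark}

\subsection{The Drinfeld--Jimbo $r$-matrix and ramified extensions}\label{secram}

Now let $R$ be a Dedekind domain with fraction field $\KK$, and let $d\in R$ be
non-zero with only simple zeros. Let $\Sigma$ be the set of Lie bialgebra
structures on $\fg_R$ that become conjugate to $\delta_{\sqrt d\,\rDJ}$ over
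$\ol\KK$. Their fibres at the zeros of $d$ are triangular. Let
$\bT\subset\Res\bH$ be defined by $\ol h=w_0(h)$. Thus
$\bT\simeq\bU^\ell\times(\Res\Gm)^m$, with $\ell$ and $m$ as above for the empty
triple. This group is smooth of relative dimension $n$.

\begin{theorem}\label{ramified}
The set $\Sigma$ is non-empty, and its elements are \'etale locally conjugate to
each other. There is an open subgroup scheme $\bC\subset\bT$, equal to $\bT$
over $R[d^{-1}]$, which embeds in $\bG_R$ in such a way that
$$\Sigma/\bG(R)\simeq\ker\big(H^1(R,\bC)\to H^1(R,\bG)\big).$$
\end{theorem}

\begin{proof}
View $\fg_{R'}$ as a Lie algebra over $R$, with the form given by the
coefficient of $j$ in $(\,,)$. The map $s\mapsto\{2sx+jx:x\in\fg_R\}$ matches
the skew solutions of (\ref{mcybe}) with the Lagrangian subalgebras
complementary to $\fg_R$. Let $\fh_\pm$ be the $(\pm1)$-eigenspaces of $\iota$
on $\fh_R$. The Lagrangian subalgebra $\fn_{+,R'}\oplus\fh_+\oplus j\fh_-$ is
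stable under $\Res\bB$. Its translates attach a Lagrangian subalgebra $\fl(z)$
to every point $z$ of $\cF=\Res(\bG/\bB)$. This subalgebra lies between the
Borel subalgebra $\fb(z)$ and its nilpotent radical $\fn(z)$. Let
$\cF^\circ\subset\cF$ be the open subscheme where $\fl(z)$ is complementary to
$\fg$.

\emph{Step 1: $z_0=\prod_ix_{-\beta_i}(j)\,\bB$ lies in $\cF^\circ(R)$.} We
check this on geometric fibres. Where $d\neq0$, the fibre of $\cF$ is
$\bG/\bB\times\bG/\bB$. Since $\prod_ix_{-\beta_i}(2\sqrt d)\in\bB w_0\bB$, the
point $z_0$ is conjugate to $(\bB,w_0\bB)$. The subalgebra attached to this pair
is $\fl_V$ with $V=\{(x,-x)\}$, which is the subalgebra of $\rDJ$.

Where $d=0$, put $f=\sum_ie_{-\beta_i}$ and $\fq=\fn_+\oplus\fh_+$. Then
$$\fl(z_0)=\{u+j([f,u]+v):\ u\in\fq,\ v\in\fq^\perp\}.$$
So we need the form $(f,[u,u'])$ to be non-degenerate on $\fq$. This is the
usual cascade argument \cite{Jo,Ko}, which we repeat to cover positive
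characteristic. The $t_{\beta_i}$ form a basis of $\fh_+$. Grade $\fq$ by
$\beta_1^\vee$, with degrees $0,1,2$. The part of degree $1$ is orthogonal to
the rest. It is non-degenerate because $\gamma\mapsto\beta_1-\gamma$ permutes
its roots. The part of degree $2$ is spanned by $e_{\beta_1}$. This vector is
orthogonal to $\fn_+$ and to the $t_{\beta_i}$ with $i>1$, but not to
$t_{\beta_1}$. Taking its orthogonal in the even part, modulo $e_{\beta_1}$,
leaves the same form for $\Delta\cap\beta_1^\perp$. We conclude by induction.

\emph{Step 2: the orbit map $\bG_R\to\cF^\circ$ of $z_0$ is smooth and
surjective.} The scheme $\cF$ is smooth. Its geometric fibres are
$(\bG/\bB)^2$ or the tangent bundle of $\bG/\bB$, so they are irreducible. At a
geometric point $z\in\cF^\circ(k)$, the space $\fg_k$ maps onto the tangent
space $\fg_{k'}/\fb(z)$, because $\fl(z)\subset\fb(z)$. Hence every orbit in
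$\cF^\circ_k$ is open, and there is only one. This proves the assertion. It
follows that the stabilizer $\bC$ of $z_0$ is smooth of relative dimension $n$,
and that all points of $\cF^\circ(R)$ are \'etale locally conjugate.

\emph{Step 3: $z\mapsto\fl(z)$ is a bijection $\cF^\circ(R)\to\Sigma$.} Over
$\ol\KK$ this map is the orbit map $\bG/\bH\to\cX$ of $\rDJ$, which is a closed
immersion by Theorem~\ref{normalform}. So the generic fibre of $\fl\in\Sigma$
comes from a unique point $z\in\cF^\circ(\KK)\subset(\bG/\bB)(\KK')$. The ring
$R'$ is regular of dimension at most $1$, because $d$ has simple zeros. Hence
$z$ extends uniquely to $(\bG/\bB)(R')=\cF(R)$. The direct summands $\fl$ and
$\fl(z)$ agree over $\KK$, so they are equal, and $z\in\cF^\circ(R)$.

\emph{Step 4: the group $\bC$.} Projecting the Borel subgroup of $z_0$ to its
torus gives a homomorphism $\pi:\bC\to\Res\bH$. Over $R[d^{-1}]$ we have
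$z_0=J\bB$, and $\pi$ is the isomorphism $JhJ^{-1}\mapsto h$ onto $\bT$ of
\S\ref{computation}. Since $\bC$ is flat, $\pi$ maps into $\bT$ everywhere. On
each fibre the kernel of $d\pi$ is $\fg\cap\fn(z_0)=0$. So $\pi:\bC\to\bT$ is
\'etale. A separated \'etale morphism that is an isomorphism over a dense open
subscheme is an open immersion. The theorem now follows from (\ref{orbits}).
\end{proof}

The condition on the zeros of $d$ is needed. For $\fg=\mathfrak{sl}_2$ we have
$\Lambda^2\fg\simeq\fg$, and the discriminant is a multiple of the determinant.
In the standard basis $e,h,f$, the elements $th$ and $e+t^2f$ are conjugate over
$k(t)$, but only the first vanishes at $t=0$.

\begin{corollary}
Let $k$ be algebraically closed, let $R$ be $k[t]$ or $k[[t]]$, and let $d=t$.
Then $\Sigma$ is a single $\bG(R)$-orbit.
\end{corollary}

\begin{proof}
The quotient sheaf $\bT/\bC$ is supported at $t=0$. Its stalk is a quotient of
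the component group $\{\pm1\}^\ell$ of $\bT_k$, and $\bT(R)$ maps onto this
group. So $H^1(R,\bC)$ injects into $H^1(R,\bT)$. The latter vanishes by
(\ref{herm}), since $\Pic(R')=0$ and every unit of $R$ is a square.
\end{proof}

\end{document}
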